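\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title[Cubic Thue equations and the simplest cubic fields]
{A short proof of Hoshi's correspondence between cubic Thue equations
and the simplest cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hoshi matches coincidences among the simplest cubic fields with
non-trivial integer solutions of
\[
X^3-mX^2Y-(m+3)XY^2-Y^3=\lambda,\qquad 0<\lambda\mid m^2+3m+9.
\]
We give a self-contained proof which uses one linear fractional substitution
and the expansion of $(X-\om Y)^3$, where $\om$ is a primitive cube root of
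unity. As an application, we show without linear forms in logarithms that the
smaller parameter in a coincidence is at most $299$. This shortens the
determination of the $66$ non-trivial solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{seIntro}

For an integer $m$, put $D_m:=m^2+3m+9$. This note concerns the Thue equations
\begin{align}
F_m(X,Y):=X^3-mX^2Y-(m+3)XY^2-Y^3=\lambda,\label{eqThue}
\end{align}
where $\lambda$ runs through the positive divisors of $D_m$. Thus a
\textit{solution} to (\ref{eqThue}) is a pair $(x,y)\in\bZ^2$ for which
$F_m(x,y)$ is positive and divides $D_m$. It is \textit{trivial} if
$xy(x+y)=0$, and \textit{primitive} if $\gcd(x,y)=1$. The forms have the
symmetries
\begin{align}
F_m(Y,-X-Y)=F_m(X,Y),\qquad F_{-m-3}(Y,X)=-F_m(X,Y).\label{eqSym}
\end{align}

Thomas \cite{Tho90} and Mignotte \cite{Mig93} settled the case $\lambda=1$.
Later, Lettl-Peth\H{o}-Voutier \cite{LPV99} used the hypergeometric method to
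bound the solutions of $|F_m(X,Y)|\leq k$.

The splitting field $L_m$ of
\[
f_m(X):=F_m(X,1)=X^3-mX^2-(m+3)X-1
\]
over $\bQ$ is a simplest cubic field in the sense of Shanks \cite{Sha74}.
By (\ref{eqSym}) we always have $L_m=L_{-m-3}$. Hoshi found that all other
coincidences are governed by (\ref{eqThue}). Our purpose is to give a short
proof of his theorem and its corollary.

\begin{theorem}[{Hoshi \cite[Theorem 1.1]{Hos11}}]\label{thmain}
For $m\in\bZ$, the following are equivalent{\rm :}\\
{\rm (i)} $L_n=L_m$ for some $n\in\bZ\setminus\{m,-m-3\}${\rm ;}\\
{\rm (ii)} there is a non-trivial solution to $(\ref{eqThue})$.

More precisely, put
\begin{align}
N(x,y):=m+\frac{D_m\,xy(x+y)}{F_m(x,y)}.\label{eqN}
\end{align}
For every $n$ as in {\rm (i)}, exactly one of $n$ and $-n-3$ is of the form
$N(x,y)$ with $(x,y)\in\bZ^2\setminus\{(0,0)\}$, and $(x,y)$ can be taken to
be a primitive non-trivial solution. Conversely, for every non-trivial
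solution $(x,y)$, the number $n=N(x,y)$ is as in {\rm (i)}.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{Hos11}}]\label{corcount}
For $m\in\bZ$, the number of primitive non-trivial solutions to
$(\ref{eqThue})$ is
\[
3\cdot\#\bigl\{n\in\bZ\setminus\{m,-m-3\}\ \big|\ n\geq-1,\ L_n=L_m\bigr\}.
\]
\end{corollary}

The only earlier proof known to us is that of \cite{Hos11}, and it has two
stages. The first is the isomorphism criterion of Morton \cite{Mor94},
Chapman \cite{Cha96} and Hoshi-Miyake \cite{HM09}, which is quoted there with
a sketch based on resolvent polynomials. The second obtains
$F_m(x,y)\mid D_m$ from a $5\times5$ resultant and two B\'ezout identities.

Our proof, in Section \ref{seIso}, assumes only elementary Galois theory.
We write down a root of $f_{N(x,y)}$ and verify it by cubing a product of two
linear factors. The divisibility follows from the observation that $F_m(x,y)$
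is prime to $xy(x+y)$ when $\gcd(x,y)=1$.

Two of the ingredients have appeared before. The expression $g_\te(\eta)$ in
the proof of Lemma \ref{lemparam} is the invariant $\Theta_1$ of
\cite[Section 2]{Hos11}. The link between $f_m$ and cubing over $\bQ(\om)$
underlies the Kummer theory of Ogawa \cite{Oga03} and Komatsu \cite{Kom04}
(cf.\ also \cite{Cha96}), although we need no Kummer theory here. A quartic
analogue of our identity (\ref{eqkey}) is used by Zhang \cite{Zha26}, who
deduces it from Hoshi's quartic correspondence. We argue in the opposite
direction.

Okazaki showed that $L_m=L_n$ with $-1\leq m<n$ forces $m\leq 35731$. The
proof in \cite[Section 3]{Hos11} uses linear forms in logarithms and a machine
computation of unit indices up to $m=107588$. In Section \ref{seBound} we
derive a smaller bound from Theorem \ref{thmain} and two published
inequalities.

\begin{theorem}\label{thbound}
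If $-1\leq m<n$ and $L_m=L_n$, then $m\leq 299$.
\end{theorem}

This leaves finitely many Thue equations to be solved. Their solution is a
machine computation, which we quote from \cite{Hos11} and have not repeated.
It is used only in Section \ref{seAll}, where we recover the full
classification.

\begin{theorem}[{Okazaki, Hoshi \cite[Theorems 1.4 and 1.5]{Hos11}}]
\label{thall}
The coincidences among the fields $L_m$ with $m\geq-1$ are
\[
L_{-1}=L_5=L_{12}=L_{1259},\quad L_0=L_3=L_{54},\quad
L_1=L_{66},\quad L_2=L_{2389}.
\]
For $m\geq-1$ there are $66$ non-trivial solutions to $(\ref{eqThue})$ in all,
namely $(x,y)$, $(y,-x-y)$ and $(-x-y,x)$ for each of the $22$ entries of
Table $1$.
\end{theorem}

\begin{center}
{\rm Table} $1$ (after \cite{Hos11})\vspace*{3mm}\\
{\footnotesize
\begin{tabular}{|c|c|l|}\hline
$m$ & $D_m$ & $(x,y;\ \lambda;\ N(x,y))$\\\hline
$-1$ & $7$ & $(-1,-1;1;-15)$, $(5,4;1;1259)$, $(2,1;7;5)$\\\hline
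$0$ & $9$ & $(2,1;1;54)$, $(-1,-1;3;-6)$\\\hline
$1$ & $13$ & $(-5,-2;13;-69)$\\\hline
$2$ & $19$ & $(-7,-2;1;-2392)$\\\hline
$3$ & $27$ & $(-1,-1;9;-3)$, $(-4,-1;9;-57)$\\\hline
$5$ & $49$ & $(-1,-2;49;-1)$, $(-4,-1;49;-15)$, $(19,3;49;1259)$\\\hline
$12$ & $189$ & $(-1,-1;27;-2)$, $(-13,-1;27;-1262)$, $(-4,-1;189;-8)$\\\hline
$54$ & $9\cdot7^3$ & $(-1,-2;7^3;0)$, $(-4,-1;3\cdot7^3;-6)$\\\hline
$66$ & $4563$ & $(-5,-2;4563;-4)$\\\hline
$1259$ & $7\cdot61^3$ & $(-4,-5;61^3;-1)$, $(-13,-1;61^3;-15)$,
$(-3,-19;7\cdot61^3;5)$\\\hline
$2389$ & $19\cdot67^3$ & $(-7,-2;67^3;-5)$\\\hline
\end{tabular}}
\end{center}

\section{Field isomorphisms and proof of Theorem \ref{thmain}}\label{seIso}

For $m\in\bZ$ the cubic $f_m$ is irreducible over $\bQ$, since
$f_m(1)=-2m-3$ and $f_m(-1)=1$ are non-zero. Let $\te$ be a real root.
By (\ref{eqSym}),
\[
\te,\qquad S\te:=-\frac{1}{\te+1},\qquad S^2\te=-\frac{\te+1}{\te}
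\]
are roots of $f_m$, and $1/\te$ is a root of $f_{-m-3}$. The three displayed
roots are distinct, because the substitution $S$ has order three and no real
fixed point. So $L_m=\bQ(\te)$ is a real cyclic cubic field.

We fix $m$ and $\te$, and let $\sigma$ be the generator of
$\mathrm{Gal}(L_m/\bQ)$ with $\sigma\te=S\te$. Both $\sigma$ and $S$ act on
$\bP^1(L_m)=L_m\cup\{\infty\}$, and we put
\[
E:=\{\eta\in\bP^1(L_m)\mid\sigma\eta=S\eta\}.
\]

\begin{lemma}\label{lemparam}
The formula
\[
\eta=\frac{(x+y)\te+y}{x-y\te}
\]
defines a bijection $(x:y)\mapsto\eta$ from $\bP^1(\bQ)$ onto $E$. Moreover,
$N=N(x,y)$ is the unique rational number with $f_N(\eta)=0$.
\end{lemma}

\begin{proof}
For $a\in L_m$, the substitution
\[
g_a(u):=\frac{au+a+1}{u-a}
\]
has trace $0$ and determinant $-(a^2+a+1)\neq0$, so it is an involution of
$\bP^1(L_m)$. Replacing $(\te,u)$ by $(S\te,Su)$ divides both $\te u+\te+1$
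and $u-\te$ by $(\te+1)(u+1)$. Hence, for all $\eta\in\bP^1(L_m)$,
\[
g_\te(\eta)=g_{S\te}(S\eta),\qquad\text{while}\qquad
\sigma(g_\te(\eta))=g_{S\te}(\sigma\eta).
\]
Thus $g_\te(\eta)\in\bP^1(\bQ)$ if and only if $\eta\in E$. As $g_\te$ is an
involution, it maps $\bP^1(\bQ)$ bijectively onto $E$, and $g_\te(x/y)$ is the
number in the statement.

Let $\om=e^{2\pi i/3}$. By the binomial theorem and $\om^2=-1-\om$, for every
real $t$ we have
\begin{align}
(X-\om Y)^3=F_t(X,Y)+(t-3\om)XY(X+Y),\label{eqcube}
\end{align}
and likewise with $\bar\om$ in place of $\om$. The definition of $\eta$ can
be written as
\[
(x-y\te)(\eta-\om)=(\te-\om)(x-\bar\om y).
\]
We cube this and apply (\ref{eqcube}) with $t=m$ to both factors on the right.
Since $f_m(\te)=0$ and $(m-3\om)(m-3\bar\om)=D_m$, we get
\begin{align}
(x-y\te)^3(\eta-\om)^3
&=\te(\te+1)(m-3\om)\bigl(F_m(x,y)+(m-3\bar\om)xy(x+y)\bigr)\nonumber\\
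&=\te(\te+1)F_m(x,y)\,(N-3\om).\label{eqkey}
\end{align}
So $(\eta-\om)^3$ is a real multiple of $N-3\om$. By (\ref{eqcube}) with
$t=N$, the same is true of $f_N(\eta)$. But $f_N(\eta)$ is real and $N-3\om$
is not, so $f_N(\eta)=0$. Finally $f_t(\eta)=(N-t)\eta(\eta+1)$ vanishes only
for $t=N$, because $0,-1\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Call an integer $N$ \textit{admissible} if $f_N$ has a root in $E$. This
implies $L_N=L_m$. Since $E$ is stable under $\sigma$, it also implies that
all three roots of $f_N$ lie in $E$. By Lemma \ref{lemparam}, the admissible
integers are exactly the integer values of $N(x,y)$.

We claim that \textit{if $n\in\bZ$ and $L_n=L_m$, then exactly one of $n$ and
$-n-3$ is admissible}. Let $\eta$ be a root of $f_n$, so that $1/\eta$ is a
root of $f_{-n-3}$. Then $\sigma\eta$ is exactly one of $S\eta$ and $S^2\eta$.
The first case means $\eta\in E$. The second means $1/\eta\in E$, because
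$1/S^2\eta=S(1/\eta)$. This proves the claim.

Let $n$ be as in (i), and write the admissible one of $n$ and $-n-3$ as
$N(x,y)$. By scaling we may assume that $\gcd(x,y)=1$ and
$\lambda:=F_m(x,y)>0$. Since $N(x,y)$ is an integer different from $m$, we have
\[
xy(x+y)\neq0\qquad\text{and}\qquad\lambda\mid D_m\,xy(x+y).
\]
Modulo $x$, $y$ and $x+y$, the number $\lambda$ is congruent to $-y^3$, $x^3$
and $y^3$ respectively. It is therefore prime to $xy(x+y)$, and so
$\lambda\mid D_m$.

Conversely, let $(x,y)$ be a non-trivial solution. Then $n=N(x,y)$ is an
integer different from $m$. It is admissible, so $L_n=L_m$. As $\te\in E$, the
integer $m$ is admissible too, and the claim gives $n\neq-m-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcount}]
Each point of $\bP^1(\bQ)$ has exactly one representative $(x,y)\in\bZ^2$ with
$\gcd(x,y)=1$ and $F_m(x,y)>0$. We have just seen that this is a non-trivial
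solution if and only if $N(x,y)\in\bZ\setminus\{m\}$. By Lemma \ref{lemparam},
each admissible $N$ comes from exactly three points, one for each root of
$f_N$. Finally, every pair $\{n,-n-3\}$ with $L_n=L_m$ has exactly one
admissible member and exactly one member $\geq-1$.
\end{proof}

\section{Okazaki's bound}\label{seBound}

We prove Theorem \ref{thbound} by showing that $n$ is at least exponential and
at most polynomial in $m$. The lower bound is a version of Okazaki's gap
principle \cite{Oka02}, which here reduces to one $2\times2$ determinant. The
idea of combining that principle with the hypergeometric method is due to
Wakabayashi \cite{Wak07}. Zhang \cite{Zha26} applies \cite{LPV99} to the
quartic problem by way of continued fractions.

We need the following two results.

\begin{theorem}[Cusick \cite{Cus84}]\label{thCus}
A totally real cubic field of discriminant $d$ has regulator
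$R\geq\frac1{16}\log^2(d/4)$. In particular $R>0.39$, since $d\geq49$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{LPV99}, as recorded in
\cite[Theorem 4.2]{Hos11}}]\label{thLPV}
Let $m\geq30$ and $k\geq1$ be integers. If $x,y$ are coprime integers with
$|F_m(x,y)|\leq k$, $-y/2<x\leq y$ and $y\geq 8k/(2m+3)$, then
\[
y^{2-\kappa}<17.78\cdot2.59^\kappa\,k,\qquad\text{where}\quad
\kappa=\frac{\log\sqrt{D_m}+0.83}{\log(m+\frac32)-1.3}.
\]
\end{theorem}

\begin{lemma}\label{lemgap}
If $0\leq m<n$ and $L_m=L_n$, then
\[
0.39\,(m+1)<\log(m+2)+\log(n+3).
\]
\end{lemma}

\begin{proof}
For $t\geq0$ we have $f_t(t+1)=-2t-3<0$ and $f_t(t+2)=t^2+3t+1>0$. So $f_m$
and $f_n$ have roots $\te\in(m+1,m+2)$ and $\eta\in(n+1,n+2)$ respectively,
and $1<\te<\eta$. The numbers $\te$, $\eta$ and $\eta+1$ are units, as
$f_t(0)=-1$ and $f_t(-1)=1$.

Let $\tau$ be the automorphism of $L_m$ with $\tau\te=S^2\te$, so that
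$|\tau\te|=1+1/\te$. Put $\ep=\eta$ if $\tau\eta=S^2\eta$, and $\ep=\eta+1$ if
$\tau\eta=S\eta$. Then $|\tau\ep|=(1+1/\eta)^{\pm1}$, and
\[
\Delta:=\begin{vmatrix}\log\ep&\log|\tau\ep|\\
\log\te&\log|\tau\te|\end{vmatrix}
=\log\ep\,\log\Bigl(1+\frac1\te\Bigr)
\mp\log\te\,\log\Bigl(1+\frac1\eta\Bigr).
\]
The first product exceeds the second, since $1<\te<\eta\leq\ep$. Thus $\Delta$
is a positive integer multiple of the regulator of $L_m$, and Theorem
\ref{thCus} gives
\[
0.39<\Delta<\frac{\log\ep+\log\te}{\te}
<\frac{\log(n+3)+\log(m+2)}{m+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbound}]
Suppose that $m\geq300$, and note that $D_m<(m+2)^2$. By Theorem \ref{thmain}
there are coprime integers $x,y$ with $|F_m(x,y)|\leq D_m$ and
$N(x,y)\in\{n,-n-3\}$. These properties are preserved when $(x,y)$ is replaced
by $(-x,-y)$ or by $(y,-x-y)$, and the latter replaces $x/y$ by $S(x/y)$. The
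interval $(-\frac12,1]$ and its images under $S$ and $S^2$ cover the real
projective line. We may therefore assume that $y\geq1$ and $-y/2<x\leq y$.

Put $\ell=\log(m+\frac32)$. Then $\ell>5.7$ and $\log\sqrt{D_m}<\ell+0.01$, so
\[
\kappa<1+\frac{2.14}{\ell-1.3}<\frac32 .
\]
If $y\geq8D_m/(2m+3)$, then Theorem \ref{thLPV} with $k=D_m$ gives
\[
y^{1/2}<17.78\cdot2.59^{3/2}D_m<75D_m,
\]
and for smaller $y$ this bound is obvious. By (\ref{eqN}) we have
$n\leq|N(x,y)|\leq m+2D_my^3$. Hence
\[
n+3<3\cdot75^6D_m^7<e^{28}(m+2)^{14}.
\]
Lemma \ref{lemgap} now yields
\[
0.39\,(m+1)<28+15\log(m+2).
\]
At $m=300$ the left side exceeds $117$ and the right side is less than $114$.
For $m\geq300$ the left side also has the larger derivative. This is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thall}}\label{seAll}

\begin{proof}[Proof of Theorem \ref{thall}]
(i) The range $-1\leq m\leq299$. These finitely many equations can be solved
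by the algorithm of Bilu-Hanrot \cite{BH96}. They form part of the range
$-1\leq m\leq2407$ for which the solutions are reported in
\cite[Section 4]{Hos11}. The non-trivial ones are those given by the first
nine rows of Table $1$.

(ii) The range $m\geq300$. If a field has more than one parameter $\geq-1$,
then the least of them is at most $299$ by Theorem \ref{thbound}. By Theorem
\ref{thmain} and (i), its other parameters are the numbers $\max\{N,-N-3\}$,
where $N$ runs through the corresponding row of Table $1$. This gives the
stated list of coincidences.

By Theorem \ref{thmain} again, non-trivial solutions with $m\geq300$ exist
only for $m=1259$ and $m=2389$. Corollary \ref{corcount} shows that there are
$9$ and $3$ primitive ones respectively, and the last two rows of Table $1$
supply that many. An imprimitive non-trivial solution would be $(dx,dy)$,
where $(x,y)$ is one of these and $d>1$ satisfies $d^3\mid D_m/F_m(x,y)$. This
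is impossible, as the quotient is $1$, $7$ or $19$.
\end{proof}

In particular, the fourteen continued fraction expansions of
\cite[Section 4]{Hos11} and its two searches over $2408\leq m\leq35731$ are no
longer needed.

\end{document}
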